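\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Spectrality of finitely many line segments]{Spectrality of a measure consisting of finitely many line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a probability measure with positive density on a finite union of line segments in the plane, not all parallel. We prove that every spectrum of $\rho$ is a finite union of arithmetic progressions, and we deduce a necessary and sufficient condition for $\rho$ to be spectral. This extends the results of Kolountzakis and Wu, Lu, and Kolountzakis, Shi and Wu from two segments to any number. If some direction is taken by only one segment, every spectrum lies on a line. Arc length on a connected union is spectral exactly when the union is a staircase. We also construct a spectral measure with no spectrum on finitely many parallel lines, and we show that the main theorem fails in $\RR^4$.
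\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Spectral measures and the Fuglede Conjecture}
Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A Borel probability measure $\rho$ on $\RR^d$ is \emph{spectral}, with \emph{spectrum} $\Lambda\subseteq\RR^d$, if the functions $e_\lambda$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\rho)$. Every translate of a spectrum is a spectrum. A set is called spectral if its normalized Lebesgue measure is.

Fuglede \cite{F} conjectured that a set is spectral if and only if it tiles by translations. The conjecture holds for convex bodies \cite{LM} and fails in high dimensions \cite{Tao,KM}, and planar counterexamples have recently been announced \cite{Zh}. On the line it is open even for finite unions of intervals, although spectra of bounded sets are known to be periodic there \cite{BM,IK}. In this paper we prove a periodicity theorem for intervals that point in different directions of the plane.

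\subsection{Measures on line segments. Previous work.}

\begin{definition}\label{d:segment}
A \emph{segment measure} is a probability measure $\rho$ on a finite union $S\subseteq\RR^2$ of non-degenerate closed line segments, given by an almost everywhere positive density with respect to arc length. After merging collinear segments that meet, we write $S=I_1\cup\dots\cup I_N$, where parallel segments are disjoint. Let $v_1,\dots,v_r$ be pairwise non-parallel unit vectors giving the directions that occur. We write $m_j$ for the number of segments parallel to $v_j$, and $S_j$ for their union.
\end{definition}

The study of these measures began with Lev \cite{Lev} and with Lai, Liu and Prince \cite{LLP}, who considered the interval $[t,t+1]$ placed on both axes, with $t\ge-\frac12$. After work of Ai, Lu and Zhou \cite{ALZ} on rational $t$, Kolountzakis and Wu \cite{KW} settled every $t\ne-\frac12$. The last case is due to Lu \cite{Lu}, with another proof by Kolountzakis and Lai \cite{KL}. The main known results are the following.

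\begin{othm}\label{th:known}\leavevmode
\begin{enumerate}
\item {\rm(\cite{LLP,ALZ,KW,Lu})} For $t\ge-\frac12$, arc length on the two copies of $[t,t+1]$ is spectral if and only if $2t$ is a nonnegative integer.
\item {\rm(\cite{KSW,Wu})} A spectral measure on two non-parallel segments has constant density on each, and each of its spectra lies on a line.
\item {\rm(\cite{KL})} Arc length on $S$ is not spectral if $S$ contains a closed polygon, or three segments leaving one point in distinct directions.
\item {\rm(\cite{KSW})} There are spectral arc length measures on three or more segments with no spectrum contained in a line.
\end{enumerate}
\end{othm}

Spectra on a line are understood through projections.

\begin{othm}[{\cite[Theorem 1.2]{KW}}]\label{th:proj}
Let $\rho$ be a segment measure, let $u\ne0$, and suppose that $x\mapsto u\cdot x$ is one-to-one $\rho$-almost everywhere. For $\Gamma\subseteq\RR$, the set $\Gamma u$ is a spectrum of $\rho$ if and only if $\Gamma$ is a spectrum of the image of $\rho$ under this map.
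\end{othm}

The proofs of (1) and (2) rely on the explicit zero set of $\ft\rho$ for two segments. To our knowledge, neither a description of the spectra nor a criterion for spectrality was available for three or more segments.

\subsection{Main results}
An \emph{arithmetic progression} is a set $\tau+\ZZ u$ with $\tau,u\in\RR^2$ and $u\ne0$. A \emph{periodic subset of a line} is a set $\tau+(A+\ZZ)u$ with $A\subseteq[0,1)$ finite and nonempty.

\begin{theorem}\label{th:main}
Let $\rho$ be a segment measure with $r\ge2$, and let $\Lambda$ be a spectrum of $\rho$. Then the density of $\rho$ equals a constant $w_j$ on each $S_j$, and
\begin{enumerate}
\item $\Lambda$ is a disjoint union of periodic subsets $\Lambda_1,\dots,\Lambda_K$ of distinct lines $L_1,\dots,L_K$;
\item $K\le\min(m_1,\dots,m_r)$;
\item if $u\ne0$ is parallel to some $L_\nu$, then the projections $u\cdot S_1,\dots,u\cdot S_r$ have pairwise disjoint interiors.
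\end{enumerate}
\end{theorem}

We prove Theorem \ref{th:main} in Section \ref{s:progressions}. It turns spectrality into a condition on finitely many vectors.

\begin{theorem}\label{th:criterion}
Let $\rho$ be a segment measure with $r\ge2$ and constant density $w_j$ on each $S_j$. Then $\rho$ is spectral if and only if there are $\tau_1,\dots,\tau_n,u_1,\dots,u_n\in\RR^2$ such that
\begin{enumerate}[\rm(i)]
\item each map $x\mapsto u_s\cdot x \bmod 1$ sends $\rho$ to Lebesgue measure on $\RR/\ZZ$;
\item for $s\ne s'$, the map $x\mapsto(u_s\cdot x,u_{s'}\cdot x)\bmod1$ sends the complex measure $e_{\tau_s-\tau_{s'}}\rho$ to zero;
\item $\sum_{s=1}^n w_j/|u_s\cdot v_j|=1$ for $j=1,\dots,r$.
\end{enumerate}
The spectra of $\rho$ are exactly the sets $\bigcup_s(\tau_s+\ZZ u_s)$ obtained from such vectors.
\end{theorem}

Next we extend Theorem \ref{th:known}(2). The hypothesis below holds for any number of pairwise non-parallel segments, and for any three segments that are not all parallel.

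\begin{theorem}\label{th:lone}
Let $\rho$ be a segment measure with $r\ge2$ and $m_j=1$ for some $j$. Then every spectrum of $\rho$ lies on a line. Moreover, $\rho$ is spectral if and only if some map $x\mapsto u\cdot x$ is one-to-one $\rho$-almost everywhere and sends $\rho$ to normalized Lebesgue measure on a spectral subset of $\RR$.
\end{theorem}

Theorems \ref{th:criterion} and \ref{th:lone} are proved in Section \ref{s:lines}. For connected sets the answer is completely explicit. A \emph{staircase} is a polygonal path whose successive edge vectors are alternately positive multiples of two fixed independent vectors.

\begin{theorem}\label{th:connected}
Let $\rho$ be a segment measure with $r\ge2$ and $S$ connected. Then $\rho$ is spectral if and only if some map $x\mapsto u\cdot x$ is one-to-one on $S$ and sends $\rho$ to normalized Lebesgue measure on an interval. In particular, arc length on $S$ is spectral if and only if $S$ is a staircase.
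\end{theorem}

We prove this in Section \ref{s:connected}. Finally, in Section \ref{s:examples}, we show that several natural strengthenings of Theorem \ref{th:main} are false.

\begin{theorem}\label{th:examples}\leavevmode
\begin{enumerate}
\item For every $m\ge1$ there is an example with $K=m_1=m_2=m$.
\item There is a spectral arc length measure on ten segments, none of whose spectra is contained in finitely many parallel lines.
\item Arc length on two parallel segments in $\RR^2$, and on four segments in $\RR^4$ with linearly independent directions, can have spectra that are not finite unions of arithmetic progressions.
\end{enumerate}
\end{theorem}

We do not classify the spectral measures whose segments are all parallel. Nor do we know whether spectra must be finite unions of progressions when the directions span $\RR^3$.

The proof of Theorem \ref{th:main} does not solve the equation $\ft\rho=0$. It treats orthogonality as a polynomial relation between the frequencies and the values of the exponentials at the endpoints (Section \ref{s:relation}). A rank argument puts $\Lambda$ on an algebraic curve (Section \ref{s:curve}), and differentiating the relation along the diagonal then produces the progressions. The use of endpoint values and an indefinite form goes back, in dimension one, to Bose and Madan \cite{BM}, who also applied the Skolem--Mahler--Lech theorem to spectra in \cite{BM2}. The curve is analogous to the discriminant curve of Liv\v sic's theory of commuting operators \cite{LKMV}, though we use no result of that theory.

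\section{The orthogonality relation and the spectrum}\label{s:relation}

In Sections \ref{s:relation}--\ref{s:progressions}, $\rho$ is a segment measure with $r\ge2$ and spectrum $\Lambda$. Let $\rho_j$ be the restriction of $\rho$ to $S_j$, let $p_j=\rho(S_j)\in(0,1)$, and let $\ell_j$ be the length of $S_j$. Write $I_k=[a_k,b_k]$, with $b_k-a_k$ a positive multiple of the corresponding $v_j$. We put $\ft\rho(\xi)=\int e_{-\xi}\,d\rho$. Orthogonality means that
\begin{equation}\label{ortho}
\sum_{j=1}^r\ft{\rho_j}(\lambda-\lambda')=0\qquad(\lambda,\lambda'\in\Lambda,\ \lambda\ne\lambda').
\end{equation}
Since $\ft\rho$ is continuous and $\ft\rho(0)=1$, the set $\Lambda$ is uniformly separated.

The first lemma is essentially known; compare \cite{DL}, \cite[Lemma 5.2]{KW} and \cite{Wu}.

\begin{lemma}\label{l:tiling}
For each $j$, the number of $\lambda\in\Lambda$ with $v_j\cdot\lambda$ in a given unit interval is uniformly bounded. The density of $\rho$ is a constant $w_j$ on $S_j$, and for small $\delta>0$
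\begin{equation}\label{tiling}
\sum_{\lambda\in\Lambda}\bigl|\ft{\one_{[0,\delta]}}(v_j\cdot\lambda-\eta)\bigr|^2=\frac{\delta}{w_j}\qquad(\eta\in\RR).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize a segment $I_k\subseteq S_j$ by $a_k+sv_j$, and let $g(s)$ be the density. Take a set $E$ of positive measure on which $g$ is bounded away from zero. Parseval's identity for the function equal to $\one_E(s)e^{2\pi i\eta s}/g(s)$ on $I_k$ and to $0$ elsewhere gives
\[
\sum_{\lambda\in\Lambda}\bigl|\ft{\one_E}(v_j\cdot\lambda-\eta)\bigr|^2=\int_E\frac{ds}{g(s)}\qquad(\eta\in\RR).
\]
The first claim follows because $\ft{\one_E}$ is continuous and nonzero at $0$. Now average over $\eta\in[-R,R]$ and use $\int|\ft{\one_E}|^2=|E|$ to get
\[
\lim_{R\to\infty}\frac{\#\{\lambda\in\Lambda:|v_j\cdot\lambda|\le R\}}{2R}=\frac1{|E|}\int_E\frac{ds}{g(s)}.
\]
The left side depends on neither $E$ nor $k$, so $g$ is a constant $w_j$. The choice $E=[0,\delta]$ gives \eqref{tiling}.
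\end{proof}

For $\xi\in\RR^2$ define the vector of endpoint values
\[
z(\xi)=\bigl(e^{-2\pi i\xi\cdot a_k},e^{-2\pi i\xi\cdot b_k}\bigr)_{k=1}^N\in\CC^{2N}.
\]
On vectors $z=(\alpha_k,\beta_k)_k$ consider the Hermitian forms
\[
J_j(z,z')=w_j\sum_{I_k\subseteq S_j}\bigl(\alpha_k\overline{\alpha_k'}-\beta_k\overline{\beta_k'}\bigr).
\]
Integrating over the segments, we find
\begin{equation}\label{endpoints}
2\pi i\,v_j\cdot(\xi-\xi')\;\ft{\rho_j}(\xi-\xi')=J_j(z(\xi),z(\xi')).
\end{equation}
Clearing denominators in \eqref{ortho} therefore gives
\begin{equation}\label{relation}
\sum_{j=1}^rJ_j(z(\lambda),z(\lambda'))\prod_{i\ne j}v_i\cdot(\lambda-\lambda')=0\qquad(\lambda,\lambda'\in\Lambda).
\end{equation}
This holds trivially for $\lambda=\lambda'$ as well.

In the plane there is a $c>0$ such that any $\xi\ne0$ satisfies $|v_j\cdot\xi|\ge c|\xi|$ for all $j$ with at most one exception. Using \eqref{endpoints} for these $j$ and \eqref{ortho} for the exceptional one, we obtain
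\begin{equation}\label{decay}
|\ft{\rho_j}(\lambda-\lambda')|\le\frac{C}{|\lambda-\lambda'|}\qquad(\lambda,\lambda'\in\Lambda,\ \lambda\ne\lambda',\ 1\le j\le r).
\end{equation}

The next observation also depends on being in the plane.

\begin{lemma}\label{l:no-poly}
No trigonometric polynomial equals $\one_{S_j}$ $\rho$-almost everywhere.
\end{lemma}

\begin{proof}
By analyticity it would equal $1$ on a whole line parallel to $v_j$, and $0$ on a whole line parallel to some other $v_i$. These lines meet.
\end{proof}

Call $\lambda,\lambda'\in\Lambda$ \emph{$j$-neighbors} if $\ft{\rho_j}(\lambda'-\lambda)\ne0$, and \emph{neighbors} if this holds for some $j$. Since $\Lambda-\lambda$ is a spectrum, we have
\begin{equation}\label{expansion}
\one_{S_j}=\sum_{\lambda'\in\Lambda}\ft{\rho_j}(\lambda'-\lambda)\,e_{\lambda'-\lambda}\quad\text{in }L^2(\rho).
\end{equation}
This forces every point to have many neighbors nearby.

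\begin{lemma}\label{l:neighbors}
For every $j$ and $M$ there is an $R$ such that each $\lambda\in\Lambda$ has at least $M$ $j$-neighbors within distance $R$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$, some $\lambda^n\in\Lambda$ has fewer than $M$ $j$-neighbors within distance $n$. By Lemma \ref{l:tiling}, a disk of radius $R\ge1$ contains $O(R)$ points of $\Lambda$. Together with \eqref{decay}, this shows that in the expansion \eqref{expansion} at $\lambda^n$ the terms with $|\lambda'-\lambda^n|>n$ have total squared norm $O(1/n)$.

Fewer than $M$ nonzero terms remain. Along a subsequence their number is constant, and each of their frequencies either converges or tends to infinity. In the second case the coefficient tends to $0$, by \eqref{decay}. In the limit $\one_{S_j}$ is a trigonometric polynomial, contrary to Lemma \ref{l:no-poly}.
\end{proof}

Clearing denominators loses information on the lines $v_j\cdot(\lambda-\lambda')=0$. Nevertheless, \eqref{relation} determines $\Lambda$.

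\begin{lemma}\label{l:saturation}
Let $\xi\in\RR^2$. If \eqref{relation} holds with $\xi$ in place of $\lambda$, for all $\lambda'\in\Lambda$, then $\xi\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose $\xi\notin\Lambda$. By \eqref{endpoints}, $\ft\rho(\lambda'-\xi)=0$ unless $\lambda'-\xi$ is orthogonal to some $v_j$, and this $j$ is then unique. So the expansion of the constant function in the spectrum $\Lambda-\xi$ has the form $1=f_1+\dots+f_r$, where $f_j$ collects the frequencies orthogonal to $v_j$. The $f_j$ are mutually orthogonal, and they are finite sums by Lemma \ref{l:tiling}.

By analyticity the identity holds on the whole line through any segment of $S_j$. On that line $f_j$ is constant, while each $f_i$ with $i\ne j$ has mean value zero. Hence $f_j=1$ on $S_j$, and $\|f_j\|^2\ge p_j$. As $\sum_j\|f_j\|^2=1=\sum_jp_j$, we get $f_j=\one_{S_j}$, which contradicts Lemma \ref{l:no-poly}.
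\end{proof}

\section{The spectrum lies on an algebraic curve}\label{s:curve}

Orthogonal sets can be Zariski dense in the plane, so the next lemma has to use completeness. It does so through the fact that the matrix $(\ft{\rho_1}(\lambda-\lambda'))_{\lambda,\lambda'\in\Lambda}$, which represents multiplication by $\one_{S_1}$, is an orthogonal projection.

\begin{lemma}\label{l:curve}
Some nonzero polynomial in two variables vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
Consider the following linear equations for $z\in\CC^{2N}$, with parameter $\xi\in\CC^2$:
\begin{equation}\label{system}
\sum_{j=1}^rJ_j(z,z(\lambda'))\prod_{i\ne j}v_i\cdot(\xi-\lambda')=0\qquad(\lambda'\in\Lambda).
\end{equation}
The left sides span a finite-dimensional space of polynomials in $(\xi,z)$. So the system can be written as $H(\xi)z=0$, with $H$ a finite polynomial matrix. Let $\Delta(\xi)$ be a minor of $H$ of the largest size that does not vanish identically (take $\Delta=1$ if $H=0$). Cramer's rule gives polynomial vectors $z^1(\xi),\dots,z^q(\xi)$ that solve the system identically and span its solutions whenever $\Delta(\xi)\ne0$. It suffices to show that
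\[
\Lambda^*=\{\lambda\in\Lambda:\Delta(\lambda)\ne0\}
\]
is finite.

For fixed $\lambda'$, the polynomials $v_j\cdot(\xi-\lambda')$ are pairwise coprime. Substituting $z^\nu(\xi)$ in \eqref{system} therefore shows that
\[
J_j(z^\nu(\xi),z(\lambda'))=2\pi i\,v_j\cdot(\xi-\lambda')\,k^\nu_{j,\lambda'}(\xi),\qquad\sum_{j=1}^rk^\nu_{j,\lambda'}=0,
\]
where the $k^\nu_{j,\lambda'}$ are polynomials whose degrees are bounded independently of $\lambda'$. For $\lambda\in\Lambda^*$, \eqref{relation} lets us write $z(\lambda)=\sum_\nu c_\nu(\lambda)z^\nu(\lambda)$. Then
\begin{equation}\label{low-rank}
\ft{\rho_j}(\lambda-\lambda')=\sum_{\nu=1}^qc_\nu(\lambda)k^\nu_{j,\lambda'}(\lambda)\qquad(\lambda'\in\Lambda\setminus\{\lambda\}).
\end{equation}
Indeed, this follows from \eqref{endpoints} when $v_j\cdot(\lambda-\lambda')\ne0$. At most one $j$ is left, and the equality holds for it too because both sides sum to zero over $j$.

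Expanding the polynomials in \eqref{low-rank} into monomials, we find an integer $D$ and vectors $x_\lambda,y_{\lambda'}\in\CC^D$ such that $\ft{\rho_1}(\lambda-\lambda')=x_\lambda\cdot y_{\lambda'}$ for all $\lambda\in\Lambda^*$ and $\lambda'\in\Lambda\setminus\{\lambda\}$.

Suppose $\Lambda^*$ is infinite. Choose a set $F\subseteq\Lambda^*$ of $D+1$ points that are far apart, and put
\[
G=\bigl(\ft{\rho_1}(\lambda-\lambda')\bigr)_{\lambda,\lambda'\in F},\qquad
B=\bigl(\ft{\rho_1}(\lambda-\lambda')\bigr)_{\lambda\in F,\ \lambda'\in\Lambda\setminus F}.
\]
Then $B$ has rank at most $D$. Since the full matrix is an orthogonal projection, $BB^*=G-G^2$. By \eqref{decay} we can make $G$ as close as we like to $p_1$ times the identity. As $0<p_1<1$, the matrix $G-G^2$ then has rank $D+1$, a contradiction.
\end{proof}

\section{From curves to arithmetic progressions}\label{s:progressions}

In this section we prove Theorem \ref{th:main}. Put $\omega(\xi)=(\xi,z(\xi))$, and let $\mathcal X$ be the Zariski closure of $\omega(\Lambda)$ in $\CC^2\times(\CC^*)^{2N}$. The coordinates of $z(\lambda')$ have modulus one, so conjugates may be replaced by reciprocals in \eqref{relation}. Passing to the closure, we get
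\begin{equation}\label{closure}
\sum_{j=1}^rw_j\sum_{I_k\subseteq S_j}\Bigl(\frac{\alpha_k}{\alpha_k'}-\frac{\beta_k}{\beta_k'}\Bigr)\prod_{i\ne j}v_i\cdot(\xi-\xi')=0
\end{equation}
for all $(\xi,z),(\xi',z')\in\mathcal X$.

Fix an irreducible component $X$ of $\mathcal X$ of positive dimension, and let
\[
Y=\{\xi\in\RR^2:\omega(\xi)\in X\}.
\]
By Lemma \ref{l:saturation}, $Y\subseteq\Lambda$. The set $\omega(Y)$ is Zariski dense in $X$, and the finitely many sets $Y$ that arise in this way cover all but finitely many points of $\Lambda$. By Lemma \ref{l:curve}, the Zariski closure $C\subseteq\CC^2$ of $Y$ is an irreducible curve. By Lemma \ref{l:tiling}, no $v_j\cdot\xi$ is constant on $C$.

Let $T$ be a polynomial vector field tangent to $C$ and not identically zero on it. If $C$ is a line, we take $T$ to be a constant real vector. Define the rational functions
\[
W_j=\frac{w_j}{v_j\cdot T}\ \text{ on }C,\qquad Z_j=\prod_{I_k\subseteq S_j}\frac{\alpha_k}{\beta_k}\ \text{ on }X.
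\]
Note that
\begin{equation}\label{Z}
Z_j(\omega(\lambda))=e^{2\pi i\ell_jv_j\cdot\lambda}\qquad(\lambda\in Y).
\end{equation}

Our first step is to differentiate \eqref{closure} along the diagonal.

\begin{lemma}\label{l:differential}
On a nonempty Zariski open subset $X^\circ$ of $X$ we have
\begin{equation}\label{form}
\sum_{j=1}^rW_j(\xi)\,\frac{dZ_j}{Z_j}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $X^\circ$ consist of the smooth points of $X$ at which $d\xi\ne0$, $\xi$ is a smooth point of $C$, and all $v_j\cdot T(\xi)$ are nonzero. Take a holomorphic arc $t\mapsto(\xi(t),z(t))$ in $X$ starting at a point of $X^\circ$. Apply \eqref{closure} to its points at times $t$ and $0$. The coefficient of $t^r$ is
\[
\sum_{j=1}^rw_j\frac{\dot Z_j}{Z_j}\prod_{i\ne j}v_i\cdot\dot\xi=0.
\]
If $\dot\xi\ne0$, then $\dot\xi$ is a nonzero multiple of $T$. Dividing by $\prod_iv_i\cdot\dot\xi$ gives \eqref{form} on this tangent vector. Such vectors are dense in the tangent space.
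\end{proof}

We exploit \eqref{form} through a classical fact on logarithmic differentials (see, for example, \cite{Ax}).

\begin{lemma}\label{l:residue}
Let $f_1,\dots,f_n$ be nonzero rational functions on an irreducible complex variety, and let $c_1,\dots,c_n\in\CC$ be linearly independent over $\QQ$. If $\sum_ic_i\,df_i/f_i=0$, then every $f_i$ is constant.
\end{lemma}

\begin{proof}
Pass to a normal projective model. The residue along any prime divisor is $\sum_ic_i\operatorname{ord}(f_i)=0$, so all the orders vanish. Thus the $f_i$ have no poles, and they are constant.
\end{proof}

We also need the Skolem--Mahler--Lech theorem.

\begin{othm}[\cite{Lech}; see also \cite{Bell}]\label{th:sml}
Let $a(n)=\sum_\theta Q_\theta(n)\theta^n$ be a finite sum, where the $\theta$ are nonzero complex numbers and the $Q_\theta$ are polynomials. Then $\{n\in\ZZ:a(n)=0\}$ is the union of a finite set and finitely many residue classes.
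\end{othm}

We treat first the components that lie over lines.

\begin{lemma}\label{l:straight}
If $C$ is a line, then $Y$ is the union of a finite set and finitely many arithmetic progressions.
\end{lemma}

\begin{proof}
Here the $W_j$ are real constants. Write $W_j=\sum_ic_in_{ij}$, where the $n_{ij}$ are integers and the $c_i$ are linearly independent over $\QQ$. By \eqref{form} and Lemma \ref{l:residue}, each product $\prod_jZ_j^{n_{ij}}$ is constant on $X$. By \eqref{Z}, this says that $e^{2\pi iq_i\cdot\lambda}$ is constant on $Y$, where $q_i=\sum_jn_{ij}\ell_jv_j$. Now
\[
\sum_ic_i\,q_i\cdot T=\sum_jW_j\ell_j\,v_j\cdot T=\sum_jw_j\ell_j=1,
\]
so $q_i\cdot T\ne0$ for some $i$. Hence $Y\subseteq\tau+\ZZ u$, with $\tau\in Y$ and $u=T/(q_i\cdot T)$.

Each of the finitely many equations defining $X$, evaluated at $\omega(\tau+nu)$, is a sequence of the kind in Theorem \ref{th:sml}. The lemma follows by intersecting their zero sets.
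\end{proof}

A progression in the spectrum interacts only with its own line.

\begin{lemma}\label{l:decouple}
Suppose that $\tau+\ZZ u\subseteq\Lambda$, and let $L=\tau+\RR u$. Then every neighbor of a point of $\tau+\ZZ u$ lies on $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:tiling}, all $v_j\cdot u$ are nonzero. Fix $\lambda'\in\Lambda\setminus L$ and put $t_j=v_j\cdot(\lambda'-\tau)/(v_j\cdot u)$. These numbers are distinct, since $t_i=t_j$ with $i\ne j$ would give $\lambda'=\tau+t_ju$. Write
\[
\frac{J_j(z(\tau+nu),z(\lambda'))}{v_j\cdot u}=\sum_\theta a_{j,\theta}\,\theta^n,
\]
a finite sum over distinct $\theta$. Then \eqref{relation} becomes
\[
\sum_\theta\theta^n\sum_{j=1}^ra_{j,\theta}\prod_{i\ne j}(n-t_i)=0\qquad(n\in\ZZ).
\]
The sequences $n^k\theta^n$ are linearly independent, so each inner polynomial vanishes identically. Evaluating it at $t_j$ gives $a_{j,\theta}=0$.

Let $\lambda\in\tau+\ZZ u$. By \eqref{endpoints}, $\ft{\rho_j}(\lambda-\lambda')=0$ whenever $v_j\cdot(\lambda-\lambda')\ne0$. This covers all $j$ but at most one, and \eqref{ortho} covers that one.
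\end{proof}

Call a set \emph{thin} if, for every $R$, it has only finitely many pairs of distinct points at distance at most $R$. The remaining components contribute only thin sets.

\begin{lemma}\label{l:curved}
If $C$ is not a line, then $Y$ is a finite union of thin sets.
\end{lemma}

\begin{proof}
We first show that $Z_1$ and $Z_2$ are algebraic functions of $\xi$. The rational functions $y\mapsto1/(v_j\cdot y)$ have distinct polar lines, so a nontrivial linear combination of them vanishes in only finitely many directions $y$. The direction of $T$ is not constant on $C$. Hence $W_1,\dots,W_r$ are linearly independent functions on $C$. For all but countably many $\xi_0\in C$, the numbers $W_j(\xi_0)$ are therefore linearly independent over $\QQ$.

For such $\xi_0$, \eqref{form} and Lemma \ref{l:residue} show that the $Z_j$ are constant on every irreducible component of the fiber of $X^\circ$ over $\xi_0$. So the image of $X^\circ$ under $(\xi,Z_1,Z_2)$ has finite fibers over all but countably many points of $C$. Its Zariski closure is consequently an irreducible curve. Let $\Sigma$ be the compact Riemann surface of this curve. The coordinates $\xi_1,\xi_2,Z_1,Z_2$ are meromorphic on $\Sigma$, and we lift each point of $Y$ to $\Sigma$.

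Since $Y$ is separated, the lifts accumulate only at the finitely many poles of $\xi_1$ and $\xi_2$. Near each pole choose a local coordinate $\zeta$ in which $\xi_1$ or $\xi_2$ equals $\zeta^{-k}$ for some $k\ge1$. The points of $Y$ are real, so their lifts near the pole lie on finitely many rays from $\zeta=0$. It is enough to prove that the part of $Y$ on one such ray is thin.

Suppose it is not. Then there are points $\zeta_n\ne\zeta_n'$ on the ray, both tending to $0$, which correspond to $\lambda_n,\lambda_n'\in Y$ with $\lambda_n-\lambda_n'$ bounded. For $j=1,2$ we have $|Z_j(\zeta_n)|=1$, so $Z_j=e^{2\pi i\phi_j}$ with $\phi_j$ holomorphic near $\zeta=0$. By \eqref{Z}, the meromorphic functions
\[
\psi_j=\ell_jv_j\cdot\xi-\phi_j\qquad(j=1,2)
\]
take integer values at $\zeta_n$ and $\zeta_n'$. Moreover,
\[
\psi_j(\zeta_n)-\psi_j(\zeta_n')=\ell_jv_j\cdot(\lambda_n-\lambda_n')+o(1).
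\]
Along a subsequence these two integers take fixed values $n_1,n_2$. They are not both zero, because $\Lambda$ is separated.

The function $n_2\psi_1-n_1\psi_2$ thus takes equal values at $\zeta_n$ and $\zeta_n'$. A nonconstant meromorphic function has the form $c+c'\zeta^k(1+O(\zeta))$ with $c'\ne0$ and $k\ne0$. Its distance from $c$ is strictly monotone on a short initial part of the ray, so it is injective there. Hence $n_2\psi_1-n_1\psi_2$ is constant. For $h=(n_2\ell_1v_1-n_1\ell_2v_2)\cdot\xi$ this gives
\[
2\pi i\,dh=n_2\frac{dZ_1}{Z_1}-n_1\frac{dZ_2}{Z_2},
\]
first near $\zeta=0$ and then on all of $\Sigma$. The right side has only simple poles, whereas a pole of $h$ would be a multiple pole of $dh$. So $h$ is constant and $C$ is a line, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The statement on the density is in Lemma \ref{l:tiling}.

(1) Let $L_1,\dots,L_K$ be the distinct lines carrying the progressions given by Lemma \ref{l:straight}, over all components $X$. Let $\Lambda_\nu$ be the union of those progressions that lie on $L_\nu$. Since $\Lambda$ is separated, their differences are commensurable, so $\Lambda_\nu$ is periodic.

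By Lemma \ref{l:decouple}, a point common to two sets $\Lambda_\nu$ would have no neighbor but itself, which Lemma \ref{l:neighbors} forbids. So the $\Lambda_\nu$ are disjoint. If $\lambda\in\Lambda_\nu$ and $\lambda'\in\Lambda_{\nu'}$ were neighbors with $\nu\ne\nu'$, both would lie in $L_\nu\cap L_{\nu'}$ and they would coincide. Therefore
\begin{equation}\label{blocks}
\ft{\rho_j}(\lambda-\lambda')=0\qquad(\lambda\in\Lambda_\nu,\ \lambda'\in\Lambda_{\nu'},\ \nu\ne\nu',\ 1\le j\le r).
\end{equation}

We must show that $\Lambda_0=\Lambda\setminus(\Lambda_1\cup\dots\cup\Lambda_K)$ is empty. Apart from finitely many points, it lies on the curves $C$ that are not lines. Hence it meets each $L_\nu$ in a finite set. By Lemma \ref{l:curved} it is a union of finitely many thin sets, say $M$ of them.

If $\lambda\in\Lambda_0$ is on none of the lines $L_\nu$, then all its neighbors are in $\Lambda_0$, by Lemma \ref{l:decouple}. By Lemma \ref{l:neighbors}, $M+1$ of them lie within a fixed distance $R$ of $\lambda$, and two of these belong to the same thin set. This can happen for only finitely many $\lambda$. So $\Lambda_0$ is finite.

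Now consider \eqref{tiling} with $j=1$. Each $\Lambda_\nu$ with $\nu\ge1$ contributes a continuous periodic function of $\eta$. The contribution of $\Lambda_0$ is therefore almost periodic. It also tends to zero at infinity, so it vanishes identically. Its terms are nonnegative and not identically zero, and hence $\Lambda_0=\emptyset$.

(2) Fix $j$. By Lemma \ref{l:neighbors} and \eqref{blocks}, each $\Lambda_\nu$ contains two distinct $j$-neighbors $\lambda,\lambda'$. Since $L_\nu$ is not orthogonal to $v_j$, \eqref{endpoints} gives $J_j(z(\lambda),z(\lambda'))\ne0$. Also $J_j(z(\lambda),z(\lambda))=J_j(z(\lambda'),z(\lambda'))=0$. So some linear combination $y_\nu$ of $z(\lambda)$ and $z(\lambda')$ has $J_j(y_\nu,y_\nu)>0$.

By \eqref{endpoints} and \eqref{blocks}, the vectors $y_1,\dots,y_K$ are mutually $J_j$-orthogonal. Thus $J_j$ is positive definite on a subspace of dimension $K$. It has exactly $m_j$ positive eigenvalues, so $K\le m_j$.

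(3) Take $\lambda\in\Lambda_\nu$ in \eqref{expansion}. By \eqref{blocks}, only frequencies parallel to $u$ occur. So each $\one_{S_j}$ agrees $\rho$-almost everywhere with a function of $u\cdot x$. This is impossible if $u\cdot S_i$ and $u\cdot S_j$ share an interval for some $i\ne j$.
\end{proof}

\section{The criterion and line spectra}\label{s:lines}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
By Theorem \ref{th:main}, every spectrum is a disjoint union of finitely many progressions $\tau_s+\ZZ u_s$. Taking Fourier coefficients shows that (i) is equivalent to orthogonality within each progression. In the same way, (ii) is equivalent to each exponential of one progression being orthogonal to each exponential of another. Note that (i) forces $u_s\cdot v_j\ne0$, and that (ii) forces the progressions to be disjoint.

Assume (i) and (ii). Let $f\in L^2(\rho)$ be supported on a subsegment of $S_j$ shorter than all the numbers $1/|u_s\cdot v_j|$. Parseval's identity for ordinary Fourier series gives
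\[
\sum_{s=1}^n\sum_{k\in\ZZ}|\inner{f}{e_{\tau_s+ku_s}}|^2=\sum_{s=1}^n\frac{w_j}{|u_s\cdot v_j|}\,\|f\|^2_{L^2(\rho)}.
\]
So a nonzero $f$ of this kind lies in the closed span of the exponentials exactly when (iii) holds for this $j$. Such functions span $L^2(\rho)$, and therefore completeness is equivalent to (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lone}]
Let $\Lambda$ be a spectrum. Theorem \ref{th:main} gives $K=1$, so after a translation $\Lambda=(A+\ZZ)u$. Every element of $L^2(\rho)$ is then a function of $u\cdot x$. Hence the intervals $u\cdot I_k$ have disjoint interiors, and the projection is one-to-one almost everywhere. The image of $\rho$ has density $w_j/|u\cdot v_j|$ on $u\cdot S_j$, and by Theorem \ref{th:criterion}(iii) this equals $1/|A|$ for every $j$. By Theorem \ref{th:proj} the set $u\cdot S$ is spectral. The same theorem gives the converse.
\end{proof}

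For arc length, the projected density is constant only if $|u\cdot v_j|$ is independent of $j$. This allows at most two directions, because a line meets the unit circle in at most two points.

\begin{corollary}
Arc length is never spectral if $r\ge3$ and some $m_j=1$. In particular, it is never spectral on three or more pairwise non-parallel segments.
\end{corollary}

\begin{remark}
Fuglede's conjecture holds for two intervals \cite{La} and, by \cite{BKKM} and the preprint \cite{Shi}, for three. So for at most three segments, not all parallel, the spectral set in Theorem \ref{th:lone} may be replaced by a tile of $\RR$. For the two copies of $[t,t+1]$, the only possible direction is $u=(1,-1)$, and it requires $t\ge0$. The result of \cite{La} then recovers Theorem \ref{th:known}(1).
\end{remark}

\begin{remark}
The one-dimensional problem cannot be removed from Theorem \ref{th:lone}. Let $\Omega$ be a union of $N\ge2$ disjoint closed intervals. Lift its normalized Lebesgue measure to the graph of the function that equals $x+h$ on the first interval and $0$ on the others. Only $u=(1,0)$ and $u=(1,-2)$, up to scaling, can give a constant projected density. We can choose $h$ so that the second projection has an overlap. The lifted measure is then spectral exactly when $\Omega$ is.
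\end{remark}

\section{The case of connected support}\label{s:connected}

In this section we prove Theorem \ref{th:connected}. Sufficiency follows from Theorem \ref{th:proj}. So let $S$ be connected, and let $\rho$ have a spectrum with parts $\Lambda_\nu=\tau_\nu+(A_\nu+\ZZ)u_\nu$ as in Theorem \ref{th:main}. There may be several parts, so Theorem \ref{th:lone} does not apply.

\begin{lemma}\label{l:path}
The set $S$ is a polygonal path, and each $u_\nu\cdot x$ is strictly monotone along it.
\end{lemma}

\begin{proof}
Two segments that meet are not parallel, so by Theorem \ref{th:main}(3) their projections have disjoint interiors. Order the points by the value of $u_\nu\cdot x$. The common point must then be the upper endpoint of one segment and the lower endpoint of the other. In particular, no point is on three segments. Each segment thus has at most one successor and at most one predecessor, and the lemma follows from connectedness.
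\end{proof}

Fix an end segment of the path, and let $v_1$ be its direction. The next lemma says that the projected density is smallest at the ends.

\begin{lemma}\label{l:ends}
For all $j$ and $\nu$ we have $w_j/|u_\nu\cdot v_j|\ge w_1/|u_\nu\cdot v_1|$.
\end{lemma}

\begin{proof}
Drop the index $\nu$ and translate the spectrum so that $\tau=0$. Use $t=u\cdot x+\text{const}$ as a coordinate on $S$, with range $[0,h]$. Then $\rho$ becomes $g(t)\,dt$, where $g=w_j/|u\cdot v_j|$ on the image $E_j$ of $S_j$, and $g=0$ outside $[0,h]$. Let $Q$ be the orthogonal projection of $L^2(g\,dt)$ onto the closed span of the exponentials with frequencies in $A+\ZZ$. Periodizing $fg$, we obtain
\[
Qf(t)=\sum_{n\in\ZZ}\gamma(n)\,g(t-n)f(t-n),\qquad\gamma(n)=\sum_{a\in A}e^{2\pi ian},
\]
for almost every $t\in[0,h]$.

By \eqref{blocks}, $Q$ commutes with multiplication by $\one_{E_j}$. Let $f$ be the indicator of an interval $U\subseteq E_j$ of length less than $1$. Then $Qf$ is supported in $E_j$. It follows that
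\begin{equation}\label{g-period}
g(t+n)=g(t)\quad\text{if }\gamma(n)\ne0,\text{ for almost all }t\text{ with }t,t+n\in[0,h].
\end{equation}
For the same $f$, the identity $\inner{Qf}{f}=\|Qf\|^2$ reads
\[
\gamma(0)\int_Ug(t)^2\,dt=\sum_n|\gamma(n)|^2\int_Ug(t)^2g(t+n)\,dt.
\]
Since $U$ is arbitrary, \eqref{g-period} gives
\begin{equation}\label{g-formula}
\frac{|A|}{g(t)}=\sum_{-t\le n\le h-t}|\gamma(n)|^2\qquad\text{for almost every }t\in[0,h].
\end{equation}
As $|\gamma(-n)|=|\gamma(n)|$, we get $g(t)=g(h-t)$. So near both ends $g$ equals $g_0=w_1/|u\cdot v_1|$.

Let $n_0$ be the least positive integer with $\gamma(n_0)\ne0$, or $\infty$ if there is none. For $0<t<\min(n_0,h)$, negative $n$ contribute nothing to \eqref{g-formula}, so the sum is non-increasing in $t$. Hence $g\ge g_0$ on this interval. If $n_0<h$, then \eqref{g-period} with $n=n_0$ extends the inequality to all of $[0,h]$.
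\end{proof}

\begin{proof}[Proof of Theorem \ref{th:connected}]
By Theorem \ref{th:criterion}(iii) and Lemma \ref{l:ends},
\[
1=\sum_\nu\frac{|A_\nu|\,w_j}{|u_\nu\cdot v_j|}\ge\sum_\nu\frac{|A_\nu|\,w_1}{|u_\nu\cdot v_1|}=1
\]
for every $j$. So equality always holds in Lemma \ref{l:ends}. Together with Lemma \ref{l:path}, this shows that $x\mapsto u_1\cdot x$ is one-to-one on $S$ and sends $\rho$ to a constant density on an interval.

For arc length, the numbers $|u_1\cdot v_j|$ are then all equal, so $r=2$. Since the path is monotone, it is a staircase. Conversely, for a staircase whose edges follow the unit vectors $v_1$ and $v_2$, the vector $u=v_1+v_2$ has the required property.
\end{proof}

\section{Examples}\label{s:examples}

Here we prove Theorem \ref{th:examples}.

\subsection{The number of lines}
Let $\sigma$ be normalized arc length on the path through $(0,0)$, $(1,0)$, $(1,1)$. Let $\rho$ be the average of its translates by $(k,k)$ for $0\le k<m$. This is a staircase with $m_1=m_2=m$ and $w_1=w_2=1/(2m)$. The progressions
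\[
\bigl(\tfrac sm,0\bigr)+\ZZ\bigl(\tfrac12,\tfrac12\bigr),\qquad0\le s<m,
\]
lie on $m$ distinct lines. Nonzero differences within one progression are zeros of $\ft\sigma$. Differences between two progressions are zeros of the factor $\sum_ke^{-2\pi ik(\xi_1+\xi_2)}$ of $\ft\rho$. Condition (iii) of Theorem \ref{th:criterion} holds, so the union is a spectrum.

\subsection{Non-parallel lines are needed}
Consider the three segments
\[
I=\bigl[(0,0),(\tfrac13,\tfrac13)\bigr],\qquad
I'=\bigl[(\tfrac13,\tfrac23),(\tfrac23,\tfrac13)\bigr],\qquad
I''=\bigl[(\tfrac23,\tfrac23),(\tfrac56,1)\bigr].
\]
With $F=\{(0,0),(0,2),(0,4)\}$, put
\[
S_1=I+F,\qquad S_2=I'+F,\qquad S_3=I''+\{(0,0),(1,0)\}+\{(0,0),(\tfrac16,3)\}.
\]
Let $\rho$ be uniform on each segment, with mass $\frac19$ on each of the six segments of $S_1\cup S_2$ and mass $\frac1{12}$ on each of the four segments of $S_3$. We claim that
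\[
\Lambda=\ZZ(1,0)\ \cup\ \bigl((\tfrac12,\tfrac16)+\ZZ(0,1)\bigr)\ \cup\ \bigl((\tfrac12,\tfrac13)+\ZZ(0,1)\bigr)
\]
is a spectrum. We check the conditions of Theorem \ref{th:criterion}.

Modulo $1$, either coordinate sends $\rho_j$ to Lebesgue measure on $[\frac{j-1}3,\frac j3]$. This gives (i).

Both $\ft{\rho_1}$ and $\ft{\rho_2}$ have the factor $1+e^{-4\pi i\xi_2}+e^{-8\pi i\xi_2}$, which vanishes for $\xi_2\in\{\pm\frac16,\pm\frac13\}+\ZZ$. This covers all differences between distinct progressions. The transform $\ft{\rho_3}$ has the factor
\[
(1+e^{-2\pi i\xi_1})(1+e^{-2\pi i(\xi_1/6+3\xi_2)}).
\]
The first bracket vanishes on differences between the first progression and the other two, where $\xi_1\in\frac12+\ZZ$. The second vanishes on differences between the last two, where $\xi_1=0$ and $\xi_2\in\pm\frac16+\ZZ$. This gives (ii).

Finally, $w_j/|u\cdot v_j|$ is the mass of a segment divided by the length of its image under $x\mapsto u\cdot x$. So the sums in (iii) are $\frac13+\frac13+\frac13$ for $j=1,2$, and $\frac12+\frac14+\frac14$ for $j=3$.

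Now apply the map $(x_1,x_2)\mapsto(\sqrt7\,x_1,\sqrt5\,x_2)$, which preserves spectrality. The two kinds of segments acquire lengths $2/\sqrt3$ and $\sqrt3/2$, in the same ratio $4:3$ as their masses. We thus obtain a spectral arc length measure with three directions. If it had a spectrum on finitely many parallel lines, all the $u_s$ would be parallel. Then (iii) would make $|u_1\cdot v_j|$ the same for three directions, which is impossible.

\subsection{Parallel segments and higher dimensions}
Normalized arc length on $[0,1]\times\{0,1\}$ has the spectrum
\[
\{(n,y_n),(n,y_n+\tfrac12):n\in\ZZ\}
\]
for any real numbers $y_n$. For $y_n=n^2$ this set contains no arithmetic progression.

Let $v_1,\dots,v_4$ be the standard basis of $\RR^4$, and put $d_1=v_2$, $d_2=v_3$, $d_3=v_1$, $d_4=0$. Let $\rho$ be normalized arc length on the four disjoint segments $I_j=\frac12d_j+[0,1]v_j$. For $\lambda\in\ZZ^4$,
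\[
e_\lambda(\tfrac12d_j+sv_j)=(-1)^{\lambda\cdot d_j}e^{2\pi i\lambda_js},\qquad
\ft\rho(\lambda)=\frac14\sum_{j:\,\lambda_j=0}(-1)^{\lambda\cdot d_j}.
\]
Let $F$ be the set of the eight vectors in $\{0,1\}^4$ with an even coordinate sum. A nonzero difference of two of them either has no zero coordinate or has the form $\pm v_k\pm v_l$ with $k\ne l$. In the second case let $i,j$ be the other two indices. Exactly one of the arrows $1\to2$, $2\to3$, $3\to1$ leads from $\{i,j\}$ to $\{k,l\}$, so $(\pm v_k\pm v_l)\cdot(d_i+d_j)$ is odd. In both cases $\ft\rho$ vanishes, so $F$ is an orthogonal set.

For $n\in\ZZ^4$, the eight exponentials with frequencies in $2n+F$ therefore form an orthonormal basis of the eight-dimensional space spanned by the functions $\one_{I_j}e^{2\pi iks}$, where $1\le j\le4$ and $k\in\{2n_j,2n_j+1\}$. Hence
\[
\bigcup_{n\in\ZZ}\bigl(2(n,\pi_2(n),\pi_3(n),\pi_4(n))+F\bigr)
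\]
is a spectrum of $\rho$ for any permutations $\pi_2,\pi_3,\pi_4$ of $\ZZ$. This gives uncountably many spectra in $\ZZ^4$, and only countably many subsets of $\ZZ^4$ are finite unions of arithmetic progressions. \qed

\end{document}
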